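# A generalized Blakers–Massey theorem for cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anel, Biedermann, Finster and Joyal proved a Blakers–Massey theorem for pushout squares, valid for every modality in every ∞-topos. We extend it to strongly cocartesian cubes of every dimension, with no connectivity assumption. When the initial edges have connected fibres $F_1,\dots,F_n$, the theorem says that the total fibre is killed by $\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n)$, and we show that this bound is sharp. We also obtain a theorem for arbitrary cubes and a cubical Blakers–Massey theorem for the Goodwillie tower.

## 1. Introduction

"Topos" means ∞-topos, and all limits and colimits are homotopical. As in [1], a *cover* is an effective epimorphism, a map is *$k$-connected* if its fibres are, and a *modality* is a factorization system whose left class is stable under base change. We write $\Delta f$ for the diagonal of $f$ and $\square$ for the pushout product.

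Let $N=\{1,\dots,n\}$. An *$N$-cube* is a functor $X$ on the poset of subsets of $N$. Its *gap map* is
$$\operatorname{gap}(X):X_\varnothing\to\lim_{S\neq\varnothing}X_S .$$
Put $Z=X_\varnothing$ and $W=X_N$. The cube is *strongly cocartesian* if it is obtained by iterated pushouts from its *initial edges* $f_i:Z\to X_i$.

### Previous results

The main theorem of Anel–Biedermann–Finster–Joyal [1, Theorem 4.1.1] concerns $n=2$:

> If $\mathcal L$ is the left class of a modality and $\Delta f_1\,\square_Z\,\Delta f_2\in\mathcal L$, then $\operatorname{gap}(X)\in\mathcal L$.

It generalizes the theorem of Chachólski–Scherer–Werndli [6] that the total fibre of a pushout of spaces is killed by the join $\Omega F_1\star\Omega F_2$. Wärn [10] reproved it by an explicit filtration of the gap map. It has been applied to the Goodwillie tower [2] and the orthogonal tower [5, §7.4]. All these results concern squares.

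For all $n$ there is the connectivity theorem of Ellis–Steiner [8] and Goodwillie [9, Theorem 2.3]: if $f_i$ is a $k_i$-connected map of spaces, then $\operatorname{gap}(X)$ is $(\sum k_i)$-connected. Goodwillie extended it to arbitrary cubes [9, Theorem 2.5].

The only cubical result I know of that goes beyond connectivity in the manner of [6] is Werndli's [11]. To my knowledge it treats 3-cubes of spaces with connected fibres, and it bounds the fibre of the double suspension of the gap map. The shape of the bound in Theorem B is suggested by that work.

### New results

We view a map $A\to U$ as a *family* of objects over $U$, and an object $A$ as the family $A\to1$. A family is *pointed* if it is equipped with a section. The suspension $\Sigma$ is taken fibrewise. The smash product of pointed families over $U$ and $V$ is the fibrewise smash product over $U\times V$, just as $\square$ is the fibrewise join over $U\times V$.

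For a strongly cocartesian cube, define:

- $G_i\to Z$, the base change of $\Delta f_i$ along itself, with its diagonal section. Its fibre at $z$ is the loop object at $z$ of the fibre of $f_i$ through $z$.
- $\mu_i$, the monomorphism in the cover–mono factorization of $\Delta f_i$. It is invertible if $f_i$ has connected fibres.

For nonempty $I\subseteq N$ put
$$\delta=\Delta f_1\,\square\cdots\square\,\Delta f_n,\qquad w_I=\Big(\mathop{\square}_{j\notin I}\mu_j\Big)\ \square\ \Sigma\bigwedge_{i\in I}G_i .$$
We form these products in the slice topos over $W$. They are base changes of the absolute products, so it suffices to check the hypotheses below for the latter.

**Theorem A.** *Let $\mathcal L$ be the left class of a modality in a topos $\mathcal E$, and let $X$ be a strongly cocartesian $n$-cube, $n\ge2$. Suppose that*

*(i) $\Delta^r\delta\in\mathcal L$ for $0\le r\le n-2$;*

*(ii) $\Delta^r w_I\in\mathcal L$ whenever $|I|\ge3$ and $0\le r\le n-|I|$.*

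*Then $\operatorname{gap}(X)\in\mathcal L$.*

For $n=2$, condition (ii) is empty and (i) is equivalent to the hypothesis of [1] (see §9). So the theorem of [1] is exactly the case $n=2$.

For connected fibres a single hypothesis suffices, and it is best possible.

**Theorem B.** *Let $\mathcal L$ and $X$ be as in the first sentence of Theorem A.*

1. *If every $f_i$ is $0$-connected and $\Sigma_Z(G_1\wedge_Z\dots\wedge_ZG_n)\to Z$ lies in $\mathcal L$, then $\operatorname{gap}(X)\in\mathcal L$.*
2. *Let $B_1,\dots,B_n$ be any pointed connected objects, and let $X_S=\bigvee_{i\notin S}B_i$, with the collapse maps. Then the hypothesis of (1) and its conclusion are both equivalent to $\Sigma(\Omega B_1\wedge\dots\wedge\Omega B_n)\in\mathcal L$.*

For connected spaces with connected fibres $F_i$, part (1) says that every fibre $T$ of the gap map satisfies the acyclic inequality
$$T>\Sigma(\Omega F_1\wedge\dots\wedge\Omega F_n).$$

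**Theorem C.** *Hypothesis (ii) can be omitted from Theorem A if $\mathcal E$ is the topos of spaces, or if $\mathcal L$ is the class of maps inverted by an accessible left exact localization. It cannot be omitted in general, even for $n=3$.*

**Corollary D.** *Let $\mathcal K_1,\dots,\mathcal K_n$ be the classes inverted by accessible left exact localizations. If $f_i\in\mathcal K_i$ for all $i$, then $\operatorname{gap}(X)$ lies in the acyclic product $\mathcal K_1\cdots\mathcal K_n$ of [4]. In the Goodwillie calculus of [2], if each $f_i$ is a $P_{k_i}$-equivalence, then $\operatorname{gap}(X)$ is a $P_{k_1+\dots+k_n+n-1}$-equivalence.*

Theorem 6.3 treats arbitrary cubes.

The shape of our induction comes from Goodwillie [9]. We replace his general position argument by Wärn's filtration, applied inside a topos of cubes. We replace connectivity numbers by the acyclic classes of [3, 4].

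## 2. Preliminaries

### Acyclic classes

A class of maps in $\mathcal E$ is *acyclic* if it contains the isomorphisms and is closed under composition, base change, and colimits in $\mathcal E^\to$. The left class of a modality is acyclic. Write $\langle S\rangle$ for the smallest acyclic class containing $S$, and $\bigvee$ for the supremum of acyclic classes. An acyclic class induces one in every slice, so statements about objects apply to families.

We use the following facts.

**(A1)** An acyclic class $\mathcal A$ is closed under cobase change, sequential composition and retracts. If $u,vu\in\mathcal A$, then $v\in\mathcal A$ (*cancellation*). If the base change of $u$ along a cover lies in $\mathcal A$, then so does $u$ (*locality*). Each of these is an instance of closure under colimits; for locality use the Čech nerve.

**(A2)** The product $\mathcal A\mathcal B=\langle\mathcal A\,\square\,\mathcal B\rangle$ is associative and commutative. Its unit is the class $\mathrm{All}$ of all maps, so $\mathcal A\mathcal B\subseteq\mathcal A\cap\mathcal B$. Moreover $\langle S\rangle\langle S'\rangle=\langle S\,\square\,S'\rangle$ [4, §3.2].

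**(A3)** If $\mathcal A$ is acyclic, so is $\{u\in\mathcal A:\Delta u\in\mathcal A\}$ [3, Proposition 3.3.5 and Theorem 3.3.9].

**(A4)** For a set $S$, the class $\langle S\rangle$ is the left class of a modality. The right class consists of the maps right orthogonal to all base changes of maps in $S$ [3]. In particular, the sphere $S^{k+1}$ generates the class of $k$-connected maps.

Define $\Lambda\mathcal A=\langle\mathcal A\cup\Delta\mathcal A\rangle$. By (A3), $\Lambda\langle S\rangle=\langle S\cup\Delta S\rangle$. Hence $\Lambda$ preserves suprema, and
$$\Lambda^r\langle u\rangle=\langle u,\Delta u,\dots,\Delta^ru\rangle .$$

For a pointed object $F$, the map $1\to F\times F$ is a composite of base changes of $1\to F$. Cancellation therefore gives
$$(F\to1),\ (F\to F\times F)\ \in\ \langle 1\to F\rangle. \tag{1}$$

We also use standard facts about pointed objects, valid in every topos (see [7]). For pointed families, $A\,\square\,B\simeq\Sigma(A\wedge B)\simeq A\wedge\Sigma B$. For pointed objects, $\Sigma(A\wedge B)$ is a pointed retract of $\Sigma(A\times B)$, and the fibre of $A\vee B\to A\times B$ is $\Sigma(\Omega A\wedge\Omega B)$.

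**Lemma 2.1.** *Let $u$ be a map and let $A,B,A_i,B_i$ be pointed families.*

*(a) $\Lambda\langle\Sigma u\rangle\subseteq\langle u\rangle$.*

*(b) $A\wedge B\in\langle A\rangle$.*

*(c) The family $u\,\square\,A$ is pointed, and $\Sigma((u\,\square\,A)\wedge B)\simeq u\,\square\,\Sigma(A\wedge B)$.*

*(d) If $A_i\in\langle B_i\rangle$ for $1\le i\le k$, then $\Sigma\bigwedge A_i\in\langle\Sigma\bigwedge B_i\rangle$.*

*Proof.* For (a) and (b), pass to a slice so that the families are objects.

(a) If $u=(C\to1)$, a pole $1\to\Sigma C$ is a cobase change of $u$. Apply (1).

(b) The map $A\wedge B\to1$ is the pushout in $\mathcal E^\to$ of
$$(A\times B\to B)\leftarrow(A\vee B\to B)\to(1\to1).$$
All three maps lie in $\langle A\rangle$.

(c) The section of $A$ points the join, and both sides are $u\,\square\,A\,\square\,B$.

(d) Replace one factor at a time, using $\Sigma(A_i\wedge R)\simeq A_i\,\square\,R$ and (A2). ∎

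### Cubes

Write $\lim^\circ D=\lim_{S\ne\varnothing}D_S$. A map of cubes $\varphi:D\to D'$ is a cube of one more dimension, with gap map
$$\operatorname{gap}(\varphi):D_\varnothing\to{\lim}^\circ D\times_{\lim^\circ D'}D'_\varnothing. \tag{2}$$
In particular, a cube whose edges in one direction are all invertible is cartesian.

**Lemma 2.2.** *Let $D\xrightarrow{\varphi}D'\xrightarrow{\psi}D''$ be maps of cubes.*

*(a) $\operatorname{gap}(\psi\varphi)\in\langle\operatorname{gap}\varphi,\operatorname{gap}\psi\rangle$.*

*(b) If $D$ is cartesian, then $\operatorname{gap}\varphi\in\Lambda\langle\operatorname{gap}D'\rangle$.*

*Proof.* By (2), $\operatorname{gap}(\psi\varphi)$ is $\operatorname{gap}\varphi$ followed by a base change of $\operatorname{gap}\psi$. This gives (a).

Likewise $\operatorname{gap}D=b\circ\operatorname{gap}\varphi$, where $b$ is a base change of $\operatorname{gap}D'$. If $D$ is cartesian, then $\operatorname{gap}\varphi$ is a section of $b$. A section $s$ of $b$ is the base change of $\Delta b$ along $(\mathrm{id},sb)$. This gives (b). ∎

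Let $M$ be a finite set and $T\subseteq M$. For an $M$-cube $Y$ put $L_TY=\operatorname{colim}_{S\subsetneq T}Y_S$, and let
$$c_T(Y):L_TY\to Y_T$$
be the *cogap map*. For $\varphi:D\to Y$, let $\ell_T\varphi:D_T\sqcup_{L_TD}L_TY\to Y_T$ be the relative latching map. For an object $K$, let $T_!K$ be the cube with value $K$ at all $S\supseteq T$ and the initial object $0$ elsewhere.

The following properties follow from the definitions and pasting of pushouts.

**(L)** The operation $\ell_T$ takes cobase changes to cobase changes. It takes finite or sequential composites to composites of cobase changes of the individual latching maps. The map $\ell_T(T'_!v)$ is $v$ if $T=T'$, and is invertible otherwise. If $D$ is constant and $T\neq\varnothing$, then $\ell_T(D\to Y)=c_T(Y)$.

## 3. The zigzag filtration

The next lemma is due to Wärn [10, §3]. We include a proof of the form we need. The objects $Z\times_XZ$ and $Z\times_YZ$ lie over $Z$ by the first projection.

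**Lemma 3.1.** *Let $W$ be the pushout of $X\xleftarrow fZ\xrightarrow gY$ in a topos, and let $K\to X$ be a map. There are maps $v_m:P_m\to P_{m+1}$ over $Z$, with $P_0=0$ and $P_1=K\times_XZ$, such that:*

*(a) For odd $m$, $v_m$ is a cobase change of $v_{m-1}\,\square_Z\,\Delta g$. For even $m\ge2$, it is a cobase change of $v_{m-1}\,\square_Z\,\Delta f$.*

*(b) $\operatorname{colim}P_m=K\times_WZ$.*

*(c) If $K=X$, then $v_1=\Delta g$. The gap map $Z\to X\times_WY$ is a sequential composite of cobase changes of $v_2,v_4,\dots$. The diagonal $X\to X\times_WX$ is a sequential composite of cobase changes of $v_1,v_3,\dots$.*

*Proof.* Define spans $Q_m\leftarrow P_m\to R_m$ over $X\leftarrow Z\to Y$, starting with $K\leftarrow0\to0$:
$$\begin{array}{llll}
m\text{ even:}&Q_{m+1}=Q_m,&P_{m+1}=Q_m\times_XZ,&R_{m+1}=R_m\sqcup_{P_m}P_{m+1};\\
m\text{ odd:}&R_{m+1}=R_m,&P_{m+1}=R_m\times_YZ,&Q_{m+1}=Q_m\sqcup_{P_m}P_{m+1}.
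\end{array}$$
Every span has pushout $K$. The left leg is cartesian over $f$ for odd $m$, and the right leg is cartesian over $g$ for even $m$. So both legs of the colimit span are cartesian. By descent, the colimit span is the base change of $X\leftarrow Z\to Y$ along $K\to W$. This gives (b). It also gives (c), since $Q_1=X$ and $P_1=R_1=Z$ when $K=X$.

For (a), let $m$ be odd. Then $P_{m-1}=R_{m-1}\times_YZ$. Consider
$$\begin{array}{ccccc}
P_{m-1}&\to&P_{m-1}\times_YZ&\to&P_{m-1}\\
\downarrow&&\downarrow&&\downarrow\\
P_m&\to&P_m\times_YZ&\to&P_{m+1}.
\end{array}$$
The right square is the base change along $g$ of the pushout defining $R_m$, so it is a pushout. The top composite is the identity and the bottom composite is $v_m$. Hence $v_m$ is a cobase change of the cogap map of the left square, which is $v_{m-1}\,\square_Z\,\Delta g$. The even case is symmetric. ∎

**Corollary 3.2.**

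*(a) If $g'$ is a cobase change of $g$, then $\Delta g'\in\langle\Delta g\rangle$.*

*(b) If $p$ is a monomorphism, then $\Lambda\langle p\rangle=\langle p\rangle$, and $(\Lambda\mathcal A)\langle p\rangle\subseteq\Lambda(\mathcal A\langle p\rangle)$ for every acyclic class $\mathcal A$.*

*Proof.* (a) A relative pushout product is a base change of the absolute one. So $v_m\in\langle\Delta g\rangle$ for all $m\ge1$, and Lemma 3.1(c) applies.

(b) The first claim holds because $\Delta p$ is invertible. For the second, by (A2) it suffices to show that $\Delta u\,\square\,p$ is a base change of $\Delta(u\,\square\,p)$.

Passing to a slice, take $u=(A\to1)$ and $p=(P\to1)$. Apply Lemma 3.1(c) to $A\leftarrow A\times P\to P$. The left map is a monomorphism, so $v_m$ is invertible for $m\ge2$. Thus, over $A\times A$,
$$A\times_{A\star P}A=Q_2=A\sqcup_{A\times P}(A\times A\times P).$$
As families over $A\times A$, the left side is a base change of the diagonal of $A\star P$, and the right side is $\Delta u\,\square\,p$. ∎

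## 4. A cocartesian estimate for the cube of pullbacks

Let $X$ be a strongly cocartesian $N$-cube with $n\geq 2$. Suppose $\Delta f_i\in\mathcal A_i$ for acyclic classes $\mathcal A_i$. Put $\mathcal A_T=\prod_{i\in T}\mathcal A_i$, with $\mathcal A_\varnothing=\mathrm{All}$. Let $M=N\setminus\{n\}$ and define an $M$-cube
$$Y_S=X_n\times_{X_{S\cup\{n\}}}X_S .$$
Then $Y_\varnothing=Z$, and $\operatorname{gap}(Y)=\operatorname{gap}(X)$ by (2).

**Proposition 4.1.** *For every nonempty $T\subseteq M$ we have $c_T(Y)\in\mathcal A_n\mathcal A_T$.*

*Proof.* Work in the topos of $M$-cubes in $\mathcal E$, regarding objects of $\mathcal E$ as constant cubes. For an acyclic class $\mathcal B$ in $\mathcal E$, let $\operatorname{Cell}(\mathcal B)$ be the closure of the maps
$$T_!v\qquad(T\subseteq M,\ v\in\mathcal B\mathcal A_T)$$
under cobase change and finite and sequential composition. By (L), it suffices to prove that $Z\to Y$ lies in $\operatorname{Cell}(\mathcal A_n)$.

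*Step 1. If $\varphi\in\operatorname{Cell}(\mathcal B)$ and $\psi\in\operatorname{Cell}(\mathcal B')$ are maps over the constant cube $Z$, then $\varphi\,\square_Z\,\psi\in\operatorname{Cell}(\mathcal B\mathcal B')$.*

A structure map to $Z$ restricts to all the cells from which a map is built. In each variable, $\square_Z$ takes cobase changes to cobase changes, and composites to composites of cobase changes. So it suffices to treat generators. For these,
$$T_!v\ \square_Z\ T'_!v'=(T\cup T')_!(v\,\square_Z\,v'),$$
and $v\,\square_Z\,v'\in\mathcal B\mathcal A_T\mathcal B'\mathcal A_{T'}\subseteq\mathcal B\mathcal B'\mathcal A_{T\cup T'}$.

*Step 2. Let $V$ be the $M$-cube $S\mapsto X_S$. The diagonal of $Z\to V$ lies in $\operatorname{Cell}(\mathrm{All})$.*

Call a cube $U$ under $Z$ *good* if $Z\to Z\times_UZ$ lies in $\operatorname{Cell}(\mathrm{All})$. The cube $V^i:S\mapsto X_{S\cap\{i\}}$ is good, since the diagonal in question is a cobase change of $\{i\}_!\Delta f_i$.

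Suppose $U$ and $U'$ are good, and put $U''=U\sqcup_ZU'$. Apply Lemma 3.1 with $K=Z$. The map $v_0$ is the composite $0\to Z\to Z\times_UZ$, so it lies in $\operatorname{Cell}(\mathrm{All})$. By Step 1, so does every $v_m$. Hence so does $Z\to Z\times_UZ\to Z\times_{U''}Z$, and $U''$ is good.

Since $V$ is the pushout under $Z$ of the cubes $V^i$, it is good.

*Step 3.* Apply Lemma 3.1 to $X_n\leftarrow Z\to V$, with $K=X_n$. The pushout is $S\mapsto X_{S\cup\{n\}}$, and the gap map is $Z\to Y$. We have $v_1\in\operatorname{Cell}(\mathrm{All})$ by Step 2. The constant map $\Delta f_n=\varnothing_!\Delta f_n$ lies in $\operatorname{Cell}(\mathcal A_n)$. By Step 1, $v_m\in\operatorname{Cell}(\mathcal A_n)$ for all $m\ge2$. Lemma 3.1(c) finishes the proof. ∎

## 5. From cogap maps to the gap map

For $k\geq1$, let $\Gamma(\mathcal B_1,\dots,\mathcal B_k)$ be the acyclic class generated by the gap maps of all strongly cocartesian $k$-cubes whose $\alpha$-th initial edge lies in $\mathcal B_\alpha$. This operation is symmetric and monotone, and $\Gamma(\mathcal B)=\mathcal B$.

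**Proposition 5.1.** *Let $Y$ be an $M$-cube, $M\ne\varnothing$. For nonempty $T\subseteq M$, let $\mathcal B_T$ be an acyclic class containing $c_T(Y)$. Assume $\mathcal B_{T'}\subseteq\mathcal B_T$ whenever $T\subseteq T'$. Then*
$$\operatorname{gap}(Y)\in\bigvee_{M=T_1\sqcup\dots\sqcup T_k}\Lambda^{|M|-k}\,\Gamma(\mathcal B_{T_1},\dots,\mathcal B_{T_k}),$$
*where the supremum is over partitions of $M$ into nonempty blocks.*

*Proof.* We prove a stronger statement by induction on $|M|$, allowing $M=\varnothing$. Let $V$ be a strongly cocartesian $J$-cube with $V_\varnothing=Y_\varnothing$, whose initial edges lie in acyclic classes $\mathcal G_j$. Assume $M\sqcup J\ne\varnothing$, and define the $(M\sqcup J)$-cube
$$\widehat Y_{S\sqcup R}=Y_S\sqcup_{Y_\varnothing}V_R .$$
We claim that $\operatorname{gap}(\widehat Y)$ lies in
$$\mathcal C=\bigvee_{M=T_1\sqcup\dots\sqcup T_k}\Lambda^{|M|-k}\,\Gamma\big((\mathcal G_j)_{j\in J},\mathcal B_{T_1},\dots,\mathcal B_{T_k}\big).$$
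The proposition is the case $J=\varnothing$. The case $M=\varnothing$ is the definition of $\Gamma$.

Let $M\ne\varnothing$. List the subsets of $M$ in order of nondecreasing size, and left Kan extend $Y$ from each initial segment. This gives a finite filtration from the constant cube $Y_\varnothing$ to $Y$. Each step $Y'\to Y''$ is a cobase change of $T_!c_T(Y)$ for one nonempty $T$, and $Y'_T\to Y''_T$ is $c_T(Y)$.

For the constant cube, the associated $(M\sqcup J)$-cube is cartesian. So it suffices to show, for each step, that $\operatorname{gap}(\widehat{Y'})\in\mathcal C$ implies $\operatorname{gap}(\widehat{Y''})\in\mathcal C$.

Regard $\widehat{Y'}\to\widehat{Y''}$ as a cube $C$ with one extra direction $*$. For $U\subseteq T$, let $C^U$ be the face of $C$ consisting of the vertices that contain $U$. The edges of $C$ in direction $*$ are invertible at all vertices not containing $T$.

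Choose $t\in T$. The faces of $\widehat{Y'}$ and $\widehat{Y''}$ not containing $t$ agree. So, as a map of cubes in direction $t$, the cube $\widehat{Y''}$ is the composite of $\widehat{Y'}$ and $C^{\{t\}}$. By Lemma 2.2(a), it suffices to prove $\operatorname{gap}(C^{\{t\}})\in\mathcal C$.

For $t'\in T\setminus U$, view $C^U$ as a map of cubes in direction $t'$. Its target is $C^{U\cup\{t'\}}$. Its source is cartesian, being invertible in direction $*$. Applying Lemma 2.2(b) $|T|-1$ times gives
$$\operatorname{gap}(C^{\{t\}})\in\Lambda^{|T|-1}\langle\operatorname{gap}(C^T)\rangle. \tag{3}$$

The cube $C^T$ is again of the form under consideration. It is built from the $(M\setminus T)$-cube $\widetilde Y_S=Y'_{S\cup T}$ and the following maps out of $Y'_T$: the cobase changes of the initial edges of $V$, and the map $c_T(Y)\in\mathcal B_T$.

We check the hypothesis on $\widetilde Y$. It is obtained from a constant cube by cobase changes of maps $(T'\setminus T)_!\,c_{T'}(Y)$. By (L), for nonempty $U\subseteq M\setminus T$, the map $c_U(\widetilde Y)$ is a composite of cobase changes of maps $c_{T'}(Y)$ with $T'\setminus T=U$. These lie in $\mathcal B_{T'}\subseteq\mathcal B_U$.

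The induction hypothesis now gives
$$\operatorname{gap}(C^T)\in\bigvee_{M\setminus T=T_1\sqcup\dots\sqcup T_h}\Lambda^{|M|-|T|-h}\,\Gamma\big((\mathcal G_j),\mathcal B_T,\mathcal B_{T_1},\dots,\mathcal B_{T_h}\big).$$
Combining this with (3), the exponent becomes $|M|-(h+1)$. This is the exponent in $\mathcal C$ for the partition $T,T_1,\dots,T_h$. ∎

Propositions 4.1 and 5.1 give the following recursion. For a strongly cocartesian $n$-cube with $n\ge2$ and $\Delta f_i\in\mathcal A_i$,
$$\operatorname{gap}(X)\in\bigvee_{N\setminus\{n\}=T_1\sqcup\dots\sqcup T_k}\Lambda^{n-1-k}\,\Gamma(\mathcal A_n\mathcal A_{T_1},\dots,\mathcal A_n\mathcal A_{T_k}). \tag{4}$$
Only cubes of dimension $k<n$ occur on the right.

## 6. Solving the recursion

Given monomorphisms $p_j$, write $p_T=\square_{j\in T}\,p_j$, with $p_\varnothing=(0\to1)$. This is again a monomorphism, being a union of subobjects. Given pointed families $A_i$, write $A_T=\bigwedge_{i\in T}A_i$.

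In the next two propositions, $X$ is a strongly cocartesian $n$-cube with $n\ge2$.

**Proposition 6.1.** *Suppose $\Delta f_n\in\mathcal A$, and $\Delta f_j\in\langle p_j\rangle$ for $j<n$, where the $p_j$ are monomorphisms. Put $p=p_1\,\square\cdots\square\,p_{n-1}$. Then $\operatorname{gap}(X)\in\Lambda^{n-2}(\mathcal A\langle p\rangle)$.*

*Consequently, for $k\ge1$, any acyclic class $\mathcal B$ and monomorphisms $q_2,\dots,q_k$,*
$$\Gamma(\mathcal B,\langle q_2\rangle,\dots,\langle q_k\rangle)\subseteq\Lambda^{k-1}\big(\mathcal B\langle q_2\,\square\cdots\square\,q_k\rangle\big). \tag{5}$$

*Proof.* Statement (5) is trivial for $k=1$. For $k\ge2$ it follows from the first assertion for $k$-cubes, by taking $\mathcal A=\Lambda\mathcal B$ and using both parts of Corollary 3.2(b).

We prove the first assertion by induction on $n$, so (5) is available for $k<n$. For each partition in (4),
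$$\Gamma(\mathcal A\langle p_{T_1}\rangle,\dots,\mathcal A\langle p_{T_k}\rangle)\subseteq\Gamma(\mathcal A\langle p_{T_1}\rangle,\langle p_{T_2}\rangle,\dots,\langle p_{T_k}\rangle)\subseteq\Lambda^{k-1}(\mathcal A\langle p\rangle).$$
Now apply $\Lambda^{n-1-k}$. ∎

**Proposition 6.2.** *Let $I\subseteq N$ with $|I|\ge2$. Suppose $\Delta f_i\in\langle A_i\rangle$ for $i\in I$, with $A_i$ a pointed family. Suppose $\Delta f_j\in\langle p_j\rangle$ for $j\notin I$, with $p_j$ a monomorphism. Put $w=p_{N\setminus I}\,\square\,\Sigma A_I$. Then*
$$\operatorname{gap}(X)\in\Lambda^{n-|I|}\langle w\rangle .$$

*Proof.* We use induction on $n$, and renumber so that $n\in I$. Apply (4) with $\mathcal A_i=\langle A_i\rangle$ for $i\in I$ and $\mathcal A_j=\langle p_j\rangle$ for $j\notin I$.

Fix a partition $T_1,\dots,T_k$ of $N\setminus\{n\}$, ordered so that exactly $T_1,\dots,T_s$ meet $I$. Then $1\le s\le|I|-1$. Put
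$$e=|I|-1-s,\qquad\mathcal B_\alpha=\mathcal A_n\mathcal A_{T_\alpha},\qquad q=p_{T_{s+1}\cup\dots\cup T_k}.$$
We claim that
$$\Gamma(\mathcal B_1,\dots,\mathcal B_k)\subseteq\Lambda^{k-s}\langle\Sigma^ew\rangle. \tag{6}$$
Granting this, Lemma 2.1(a) shows that the corresponding term of (4) is contained in
$$\Lambda^{n-1-s}\langle\Sigma^ew\rangle=\Lambda^{n-|I|}\Lambda^e\langle\Sigma^ew\rangle\subseteq\Lambda^{n-|I|}\langle w\rangle,$$
which proves the proposition.

To prove (6), note first that $\mathcal B_\alpha\subseteq\langle p_{T_\alpha}\rangle$ for $\alpha>s$. For $\alpha\le s$ put $t_\alpha=|T_\alpha\cap I|\geq 1$. A join of $t_\alpha+1$ pointed families is the $t_\alpha$-fold suspension of their smash product. Hence $\mathcal B_\alpha=\langle\Sigma C_\alpha\rangle$ for the pointed family
$$C_\alpha=p_{T_\alpha\setminus I}\ \square\ \Sigma^{t_\alpha-1}(A_n\wedge A_{T_\alpha\cap I}).$$

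If $s=1$, then $\mathcal B_1\langle q\rangle=\langle\Sigma^ew\rangle$, and (6) follows from (5). This case includes the start of the induction, $n=2$.

If $s\ge2$, consider a strongly cocartesian $k$-cube with initial edges $g_\alpha\in\mathcal B_\alpha$. For $\alpha\le s$, Lemma 2.1(a) gives $\Delta g_\alpha\in\langle C_\alpha\rangle$. For $\alpha>s$, Corollary 3.2(b) gives $\Delta g_\alpha\in\langle p_{T_\alpha}\rangle$. Since $k<n$, the induction hypothesis places the gap map in
$$\Lambda^{k-s}\big\langle q\,\square\,\Sigma(C_1\wedge\dots\wedge C_s)\big\rangle .$$
We have $\sum_{\alpha\le s}(t_\alpha-1)=e$. So Lemma 2.1(c) gives
$$q\,\square\,\Sigma(C_1\wedge\dots\wedge C_s)\simeq p_{N\setminus I}\ \square\ \big((\Sigma^{e+1}A_I)\wedge A_n^{\wedge(s-1)}\big).$$
This lies in $\langle\Sigma^ew\rangle$ by Lemma 2.1(b) and (A2), which proves (6). ∎

### Proof of Theorem A

Replace $\mathcal E$ by $\mathcal E_{/W}$. Factor $f_i$ as
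$$Z\xrightarrow{a_i}X_i'\xrightarrow{b_i}X_i,$$
with $a_i$ $0$-connected and $b_i$ $0$-truncated. Then $a_i$ and $\Delta a_i$ are covers, and $\Delta b_i$ is a monomorphism.

The map $\Delta f_i$ is $\Delta a_i$ followed by the base change of $\Delta b_i$ along the cover $Z\times_{X_i}Z\to X_i'\times_{X_i}X_i'$. That base change is therefore $\mu_i$. Since $\mu_i$ is a monomorphism, $G_i$ is also the base change of the cover $\Delta a_i$ along itself. Locality gives
$$\langle\Delta a_i\rangle=\langle G_i\rangle,\qquad\langle\Delta b_i\rangle=\langle\mu_i\rangle. \tag{7}$$
Both classes are contained in $\langle\Delta f_i\rangle$: the first by base change, and then the second by cancellation. Hence, for $|I|\geq2$,
$$\Sigma^{|I|-2}w_I\simeq\Big(\mathop{\square}_{j\notin I}\mu_j\Big)\square\Big(\mathop{\square}_{i\in I}G_i\Big)\in\langle\delta\rangle. \tag{8}$$

Taking pushouts under $Z$ of the factorizations subdivides $X$ into $2^n$ strongly cocartesian cubes $X^I$, for $I\subseteq N$. The $i$-th initial edge of $X^I$ is a cobase change of $a_i$ if $i\in I$, and of $b_i$ otherwise. By Corollary 3.2(a) and (7), its diagonal lies in $\langle G_i\rangle$ or $\langle\mu_i\rangle$ respectively. By Lemma 2.2(a), it suffices to prove $\operatorname{gap}(X^I)\in\mathcal L$ for each $I$.

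- If $|I|\le1$, renumber so that $I\subseteq\{n\}$. Proposition 6.1 with $\mathcal A=\langle\Delta f_n\rangle$ and $p_j=\mu_j$ gives $\operatorname{gap}(X^I)\in\Lambda^{n-2}\langle\delta\rangle$. This class is contained in $\mathcal L$ by (i).
- If $|I|=2$, Proposition 6.2 and (8) give the same conclusion.
- If $|I|\ge3$, Proposition 6.2 gives $\operatorname{gap}(X^I)\in\Lambda^{n-|I|}\langle w_I\rangle$. This class is contained in $\mathcal L$ by (ii). ∎

### Arbitrary cubes

**Theorem 6.3.** *Let $Y$ be any $M$-cube, $M\neq\varnothing$. For each nonempty $T\subseteq M$, let $A(T)$ be a pointed family such that $c_{T'}(Y)\in\langle\Sigma A(T)\rangle$ for all $T'\supseteq T$. Then*
$$\operatorname{gap}(Y)\in\bigvee_{M=T_1\sqcup\dots\sqcup T_k}\Lambda^{|M|-k}\big\langle\Sigma\big(A(T_1)\wedge\dots\wedge A(T_k)\big)\big\rangle .$$

*Proof.* Apply Proposition 5.1 with $\mathcal B_T=\langle c_{T'}(Y):T'\supseteq T\rangle$. The term with $k=1$ is bounded by hypothesis. For $k\ge2$, use Lemma 2.1(a) and Proposition 6.2 with $I$ the set of all $k$ directions. ∎

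Taking the $A(T)$ to be spheres gives the numerical estimate of [9, Theorem 2.5].

## 7. Proof of Theorem B

**(1)** Here $f_i=a_i$, so $\Delta f_i\in\langle G_i\rangle$ by (7). Proposition 6.2 in $\mathcal E_{/W}$ gives $\operatorname{gap}(X)\in\langle w_N\rangle$.

The map $Z\to W$ is a composite of cobase changes of the $f_i$, so it is $0$-connected. Thus the diagonal $Z\to Z\times_W\dots\times_WZ$ is a cover. The base change of $w_N$ along it is the map in the statement. By locality, that map and $w_N$ generate the same acyclic class.

**(2)** Put $R=\Sigma(\Omega B_1\wedge\dots\wedge\Omega B_n)$. The cube is strongly cocartesian, and $f_i$ is a cobase change of $B_i\to1$, hence $0$-connected. By Corollary 3.2(a), and by locality along the cover $1\to B_i\times B_i$, we have
$$G_i\in\langle\Delta f_i\rangle\subseteq\langle\Omega B_i\rangle.$$
Part (1) and Lemma 2.1(d) now give
$$\langle\operatorname{gap}X\rangle\subseteq\langle w_N\rangle\subseteq\langle R\rangle .$$
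For a pointed cube, let $\operatorname{tfib}$ denote the fibre of the gap map at the base point. It remains to show that $R$ is a retract of $\operatorname{tfib}X$.

Work in the topos of $N$-cubes. Let $\widetilde B_i$ be the pointed cube with value $B_i$ at subsets not containing $i$, and $1$ elsewhere. Then $X=\widetilde B_1\vee C$, where $C=\widetilde B_2\vee\dots\vee\widetilde B_n$. There is a fibre sequence
$$\Sigma(\Omega\widetilde B_1\wedge\Omega C)\to X\to\widetilde B_1\times C .$$
The cubes $\widetilde B_1$ and $C$ are each constant in some direction, so they have trivial total fibre. As $\operatorname{tfib}$ preserves finite limits,
$$\operatorname{tfib}X\simeq\operatorname{tfib}\Sigma(\Omega\widetilde B_1\wedge\Omega C).$$

Multiplying loops in a fixed order gives a pointed section of $\Omega C\to\prod_{i\ge2}\Omega\widetilde B_i$. Splitting the suspension of a product repeatedly, we find that $\Sigma\bigwedge_{i\in N}\Omega\widetilde B_i$ is a pointed retract of $\Sigma(\Omega\widetilde B_1\wedge\Omega C)$. This retract has value $R$ at $\varnothing$ and $1$ at every other vertex. So its total fibre is $R$. ∎

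## 8. Proofs of Theorem C and Corollary D

**Lemma 8.1.** *Let $A$ be a pointed connected object of a topos, or any pointed space. Then $\Sigma A\in\Lambda^e\langle\Sigma^{e+1}A\rangle$ for all $e\ge0$.*

*Proof.* By iteration it suffices to treat $e=1$. Put $\mathcal K=\Lambda\langle\Sigma^2A\rangle$. This class contains $\Omega\Sigma^2A$.

Suppose $A$ is connected, so that $A\in\langle S^1\rangle$. Apply Proposition 6.2 and Lemma 2.1(a) to the pushout of $1\leftarrow\Sigma A\to1$. The gap map $\Sigma A\to\Omega\Sigma^2A$ lies in
$$\langle A\,\square\,A\rangle\subseteq\langle S^1\,\square\,A\rangle=\langle\Sigma^2A\rangle.$$
Composing with $\Omega\Sigma^2A\to1$ gives $\Sigma A\in\mathcal K$.

If $A$ is a disconnected space, then $S^2$ is a retract of $\Sigma^2A$. Also $S^1$ is a retract of $\Omega S^2$. So $S^1\in\mathcal K$, and $\Sigma A\in\langle S^1\rangle\subseteq\mathcal K$. ∎

Fix $I$ with $|I|\ge3$ and put $e=|I|-2$. We can write $w_I=\Sigma A$ for the pointed family $A=(\square_{j\notin I}\mu_j)\,\square\bigwedge_{i\in I}G_i$. By (8), $\Sigma^{e+1}A\in\langle\delta\rangle$.

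### Spaces

By locality, a map of spaces lies in an acyclic class if and only if all its fibres do. Lemma 8.1, applied to each fibre of $A$, gives $w_I\in\Lambda^e\langle\delta\rangle$. Hence $\Lambda^{n-|I|}\langle w_I\rangle\subseteq\Lambda^{n-2}\langle\delta\rangle$, so (i) implies (ii).

### Left exact localizations

The localization functor preserves strongly cocartesian cubes, gap maps and $\delta$. After applying it, we may assume that $\mathcal L$ is the class of isomorphisms. Then $\Sigma^{e+1}A\simeq1$ in the slice over the base of $A$.

For a discrete abelian group object $H$ of this slice,
$$\operatorname{Map}_*(A,H)\simeq\operatorname{Map}_*(\Sigma^{e+1}A,K(H,e+1))\simeq1 .$$
Take $H$ to be the reduced free abelian group on $\pi_0A$, into which $\pi_0A$ embeds. It follows that $A$ is connected. By Lemma 8.1, $w_I$ is invertible, so (ii) holds.

*Proof of Corollary D.* Each $\mathcal K_i$ is closed under diagonals, so $\delta\in\mathcal K_1\cdots\mathcal K_n$. By [4, §3.3], this product is again the class inverted by an accessible left exact localization. It is therefore closed under diagonals, so (i) holds and the case just proved applies. For the last statement, use the theorem of [2] that the pushout product of a $P_k$-equivalence and a $P_l$-equivalence is a $P_{k+l+1}$-equivalence. ∎

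### Hypothesis (ii) cannot always be omitted

Let $\mathcal E$ be the topos of functors from finite pointed sets to spaces, and let $A$ be the inclusion functor. Put $H=\Omega\Sigma^2A$ and $\mathcal L=\langle H\rangle$. Let $X$ be the cube of Theorem B(2) with $n=3$, $B_1=\Sigma A$ and $B_2=B_3=S^1$.

*Condition (i) holds.* By Corollary 3.2(a) and Lemma 2.1(a),
$$\delta\in\langle A\,\square\,S^0\,\square\,S^0\rangle=\langle\Sigma^2A\rangle.$$
The cover $1\to\Sigma^2A$ lies in $\mathcal L$ by locality, since its base change along itself is $H\to 1$. So $\Lambda\langle\Sigma^2A\rangle\subseteq\mathcal L$ by (1).

*The conclusion fails.* The object $\Sigma A$ is a retract of $\Sigma\Omega\Sigma A$, hence of $\Sigma(\Omega B_1\wedge\Omega B_2\wedge\Omega B_3)$. By Theorem B(2), it suffices to show $\Sigma A\notin\mathcal L$. Since $\Sigma A\not\simeq1$, by (A4) it suffices to show that evaluation at the base point, $(\Sigma A)^H\to\Sigma A$, is invertible.

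Let $\mathrm{Fr}(S)$ and $\mathrm{Ab}(S)$ be the free group and the free abelian group on the non-base points of $S$. Then $\Sigma A=K(\mathrm{Fr},1)$, and $H$ is connected with $\pi_1H=\mathrm{Ab}$. So the fibre of evaluation over the cover $1\to\Sigma A$ is the internal object of homomorphisms $\mathrm{Ab}\to\mathrm{Fr}$. We show that this object is terminal.

A section over $S$ is a family of homomorphisms $\phi:\mathrm{Ab}(S')\to\mathrm{Fr}(S')$, natural in pointed sets $S'$ under $S$. It is determined by the word $\omega(y)=\phi(y)\in\mathrm{Fr}(S\sqcup\{y\})$. By naturality, this word becomes trivial when $y$ is sent to the base point.

In $\mathrm{Fr}(S\sqcup\{y,y'\})$, the words $\omega(y)$ and $\omega(y')$ commute. Hence $\omega(y)=c^a$ and $\omega(y')=c^b$ for some element $c$ and integers $a,b$. Sending $y'$ to the base point gives $\omega(y)=\bar c^{\,a}$ and $\bar c^{\,b}=1$. So $b=0$ or $\bar c=1$. In both cases $\omega=1$, and $\phi$ is trivial.

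This completes the proof of Theorem C. ∎

## 9. Comparison with the theorem for squares

**Proposition 9.1.** *For $n=2$ we have $\langle\Delta f_1\,\square_W\,\Delta f_2\rangle=\langle\Delta f_1\,\square_Z\,\Delta f_2\rangle$.*

*Proof.* The second map is a base change of the first, which is $\delta$.

Conversely, let $\mathcal K=\langle\Delta f_1\,\square_Z\,\Delta f_2\rangle$. The gap map $\gamma:Z\to X_1\times_WX_2$ lies in $\mathcal K$ by [1, Theorem 4.1.1]. Regard $\delta$ as a map over $X_1\times_WX_2$. Then $\gamma^*\delta$ is the pushout product, in $\mathcal E_{/Z}$, of the diagonals of the objects $Z\times_{X_i}Z$. These objects are pointed by $\Delta f_i$, so $\gamma^*\delta\in\mathcal K$ by (1) and (A2).

Both components of the map of arrows $\gamma^*\delta\to\delta$ are base changes of $\gamma$. Cancellation gives $\delta\in\mathcal K$. ∎

For $n\ge3$, the products over $W$ in Theorem A cannot be replaced by products over $Z$. In spaces, take
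$$Z=\{a,b\},\qquad X_1=S^2\sqcup\{b\},\qquad X_2=\{a\}\sqcup S^2,\qquad X_3=1,$$
where the spheres are based at $a$ and $b$ respectively. At each point of $Z$, one of $f_1,f_2$ has contractible fibre. So the versions of $\delta$ and $w_N$ formed over $Z$ are invertible.

The face spanned by $f_1,f_2$ is cartesian. By (2), the gap map of the cube is therefore $Z\to Z\times\Omega P$, where $P=S^2\times_{S^2\vee S^2}S^2$. The Whitehead product in $\pi_3(S^2\vee S^2)$ gives a nonzero element of $\pi_2P$, so this map is not invertible.
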